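\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\capy}{cap}
\DeclareMathOperator{\Co}{Co}
\DeclareMathOperator{\re}{Re}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Cb}{\overline{\mathbb{C}}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Relative asymptotics for perturbed measures]
{Necessary and Sufficient Conditions for Relative Asymptotics of Orthogonal Polynomials and Christoffel Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mu_0\ge\mu_1$ be measures with compact and infinite supports in the plane. We show that one condition is necessary and sufficient for each of the following ratios to tend to $1$: that of the leading coefficients of the orthonormal polynomials; that of the Christoffel functions, locally uniformly outside the polynomial convex hull of the support; and that of the orthonormal polynomials, in capacity in the same region. The condition is strictly weaker than the polynomial smallness of Saff and Stylianopoulos, and their summability hypothesis is not needed. We also obtain optimal rates. Counterexamples show that the region cannot be enlarged, that convergence in capacity cannot be replaced by pointwise convergence, and that the Christoffel functions at a single point, which decide the matter if the point lies outside the convex hull, need not do so otherwise.
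\end{abstract}

\maketitle
\allowdisplaybreaks

\section{Introduction}

Consider finite positive Borel measures
$$
\mu_0=\mu_1+\mu_2
$$
with compact supports $S_j:=\supp(\mu_j)\subset\C$, where $S_1$ is infinite. We write $\Omega$ for the component of $\Cb\setminus S_1$ that contains $\infty$, $\Co(E)$ for the convex hull of a set $E$, and $\PP_n$ for the polynomials of degree at most $n$.

To a measure $\mu$ with compact and infinite support we attach its orthonormal polynomials $p_n(\mu,z)=\gamma_n(\mu)z^n+\cdots$, $\gamma_n(\mu)>0$, the kernels $K_n(\mu,z,\zeta):=\sum_{k=0}^n\overline{p_k(\mu,\zeta)}p_k(\mu,z)$, and the Christoffel functions
\begin{equation}\label{eq:lambda}
\lambda_n(\mu,z):=\min\{\|P\|^2_{L^2(\mu)}:P\in\PP_n,\ P(z)=1\}=\frac1{K_n(\mu,z,z)}.
\end{equation}
The ratio $\lambda_n(\mu_0,z)/\lambda_n(\mu_1,z)$ extends continuously to $z=\infty$, with value $\gamma_n(\mu_1)^2/\gamma_n(\mu_0)^2$. Let $Z(\mu)$ be the set of points each neighbourhood of which contains a zero of $p_n(\mu,\cdot)$ for infinitely many $n$. By Fej\'er's theorem all the zeros lie in $\Co(\supp\mu)$, and hence so does $Z(\mu)$.

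Saff and Stylianopoulos \cite{SS} call $\mu_0\neq\mu_1$ a \emph{polynomially small (PS) perturbation} of $\mu_1$ if $\|p_n(\mu_1,\cdot)\|_{L^2(\mu_2)}\to0$. Their main result \cite[Theorem~2.1]{SS} extends a theorem of Saff, Stahl, Stylianopoulos and Totik \cite{SSST} on Bergman polynomials. It says that for a PS perturbation $\gamma_n(\mu_1)/\gamma_n(\mu_0)\to1$, that $p_n(\mu_1,\cdot)-p_n(\mu_0,\cdot)\to0$ in $L^2(\mu_0)$, and that $p_n(\mu_1,z)/p_n(\mu_0,z)\to1$ outside $\Co(S_0)$. The last limit is extended to $\Omega$ if $p_n(\mu_0,\cdot)$ has no zeros there for large $n$. Under the additional hypothesis
\begin{equation}\label{eq:summable}
\sum_{n=0}^\infty\|p_n(\mu_1,\cdot)\|^2_{L^2(\mu_2)}<\infty
\end{equation}
they prove that $\lambda_n(\mu_0,z)/\lambda_n(\mu_1,z)\to1$ in $\Omega$.

In related work, Simanek \cite[Theorem~2.2]{Si12} showed that outside the convex hull a polynomial of degree $n$ is asymptotic to $p_n(\mu,\cdot)$ as soon as its norm and its leading coefficient are asymptotically correct. In \cite{Si17} he compared the quotients $p_{n-1}/p_n$ for two measures. The effect on Christoffel functions of finitely many point masses, and of small changes of the moments, is studied in \cite{BPSS}.

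We shall remove \eqref{eq:summable} and the assumption on the zeros, and replace the PS property by a condition that is also necessary. It asks that $p_n(\mu_1,\cdot)$ be small for $\mu_2$ only after a small correction.

\begin{definition}
The measure $\mu_0$ is a \textbf{weakly polynomially small (WPS) perturbation} of $\mu_1$ if there are $Q_n\in\PP_n$ such that
$$
\|Q_n-p_n(\mu_1,\cdot)\|_{L^2(\mu_1)}\to0\quad\text{and}\quad\|Q_n\|_{L^2(\mu_2)}\to0 .
$$
\end{definition}

\subsection{Some examples}
Let $m$ be the normalized arclength measure on the unit circle $\T$, and $A|_\D$ the area measure on the unit disk $\D$.
\begin{itemize}
\item[(i)] Every PS perturbation is WPS. Simple ones already violate \eqref{eq:summable}: for $\mu_1=m$ and $\mu_2=A|_\D$ the terms of the series are $\pi/(n+1)$.
\item[(ii)] Let $\mu_2=t\delta_a$, $t>0$. By \eqref{eq:point} below, $\mu_0$ is a WPS perturbation exactly when $|p_n(\mu_1,a)|^2\lambda_n(\mu_1,a)\to0$. This is the growth condition studied in \cite{BLS} and used for point masses in \cite{Si12}. It holds for $\mu_1=A|_\D$ and $a\in\T$, although in this case $\|p_n(\mu_1,\cdot)\|_{L^2(\mu_2)}\to\infty$.
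\end{itemize}

The main results are stated in Section~\ref{sec:main}. Section~\ref{sec:sharp} shows that three natural strengthenings of them are false. All proofs are in Section~\ref{sec:proofs}.

\section{Main results on WPS perturbations}\label{sec:main}

Compact subsets of $\Omega$ are allowed to contain $\infty$. We say that a quotient $f_n/g_n$ of polynomials tends to $1$ \emph{in capacity in} $\Omega$ if, for every $\eta>0$ and every compact $F\subset\Omega\cap\C$, the logarithmic capacity of $\{z\in F:|f_n(z)-g_n(z)|\ge\eta|g_n(z)|\}$ tends to zero.

\begin{theorem}\label{thm:main}
For $\mu_0\ge\mu_1$ the following are equivalent:
\begin{itemize}
\item[(a)] $\mu_0$ is a WPS perturbation of $\mu_1$;
\item[(b)] $\gamma_n(\mu_1)/\gamma_n(\mu_0)\to1$;
\item[(c)] $\|p_n(\mu_0,\cdot)-p_n(\mu_1,\cdot)\|_{L^2(\mu_1)}\to0$;
\item[(d)] $\lambda_n(\mu_0,z)/\lambda_n(\mu_1,z)\to1$ uniformly on compact subsets of $\Omega$;
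\item[(e)] $\lambda_n(\mu_0,z)/\lambda_n(\mu_1,z)\to1$ at one point $z\in\Cb\setminus\Co(S_1)$;
\item[(f)] $\lambda_n(\mu_0,z)/\lambda_n(\mu_1,z)\to1$ pointwise on a set that has an accumulation point in $\Omega$;
\item[(g)] $p_n(\mu_0,z)/p_n(\mu_1,z)\to1$ uniformly on compact subsets of $\Omega\setminus Z(\mu_1)$;
\item[(h)] $p_n(\mu_0,z)/p_n(\mu_1,z)\to1$ in capacity in $\Omega$.
\end{itemize}
If they hold, then $S_0\cap\Omega=\emptyset$ and $Z(\mu_0)\cap\Omega=Z(\mu_1)\cap\Omega$. Moreover, \textup{(c)} holds with the norm of $L^2(\mu_0)$ if and only if $\|p_n(\mu_1,\cdot)\|_{L^2(\mu_2)}\to0$.
\end{theorem}

In particular, all the conclusions of \cite[Theorem~2.1]{SS} hold without \eqref{eq:summable}. That (b) implies (c), and implies (g) outside the convex hull, is known; see \cite[Lemma~2.3]{SS} and \cite[Theorem~2.2]{Si12}.

The three ratios also converge at the same speed.

\begin{theorem}\label{thm:rate}
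Let $\omega_n>0$ satisfy $\omega_n\to0$ and $\omega_{n+1}/\omega_n\to1$. For $\mu_0\ge\mu_1$ the following are equivalent:
\begin{itemize}
\item[(i)] $\gamma_n(\mu_1)/\gamma_n(\mu_0)=1+O(\omega_n)$;
\item[(ii)] $\lambda_n(\mu_0,z)/\lambda_n(\mu_1,z)=1+O(\omega_n)$ uniformly on compact subsets of $\Omega$;
\item[(iii)] the estimate in \textup{(ii)} holds at one point of $\Cb\setminus\Co(S_1)$;
\item[(iv)] $p_n(\mu_0,z)/p_n(\mu_1,z)=1+O(\omega_n)$ uniformly on compact subsets of $\Omega\setminus Z(\mu_1)$.
\end{itemize}
They hold if $\|p_n(\mu_1,\cdot)\|^2_{L^2(\mu_2)}=O(\omega_n)$. Furthermore, \eqref{eq:summable} implies that for every compact $F\subset\Omega$
$$
\sum_{n=0}^\infty\max_{z\in F}\left|\frac{\lambda_n(\mu_0,z)}{\lambda_n(\mu_1,z)}-1\right|<\infty .
$$
\end{theorem}

For comparison, the bound that \cite[Lemma~2.3]{SS} derives from (i) for the polynomials is $O(\sqrt{\omega_n})$. As an application, take the area measures on an archipelago with $C(p,\alpha)$-smooth boundary, with and without lakes. In \cite[Theorem~3.1]{SSST}, (i) is proved with $\omega_n=n^{-2p+2-2\alpha}$, while the errors obtained there for the Christoffel functions and for the polynomials are $O(n^{-2p+3-2\alpha})$ and $O(n^{-p+1-\alpha})$. Theorem~\ref{thm:rate} improves both to $O(n^{-2p+2-2\alpha})$.

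Both theorems rest on inequalities that are valid in the whole plane. From now on we abbreviate
$$
p_n:=p_n(\mu_1,\cdot),\qquad q_n:=p_n(\mu_0,\cdot),\qquad K_n(z):=K_n(\mu_1,z,z),
$$
and we put
$$
r_n:=\frac{\gamma_n(\mu_0)}{\gamma_n(\mu_1)},\qquad\eps_n:=1-r_n^2,\qquad
\Delta_n(z):=1-\frac{\lambda_n(\mu_1,z)}{\lambda_n(\mu_0,z)}.
$$
Thus $0\le\Delta_n<1$ on $\Cb$, and $\Delta_n(\infty)=\eps_n$.

\begin{lemma}\label{lem:key}
For any $\mu_0\ge\mu_1$, any $n\ge0$ (with $\Delta_{-1}:=0$) and any $z\in\C$,
\begin{gather}
\eps_n=\min_{Q\in\PP_n}\left(\|p_n-Q\|^2_{L^2(\mu_1)}+\|Q\|^2_{L^2(\mu_2)}\right),\label{eq:k1}\\
\sqrt{\Delta_n(z)K_n(z)}\le\sum_{j=0}^n\sqrt{\eps_j}\,|p_j(z)|,\label{eq:k2}\\
\sqrt{\eps_n}\,|p_n(z)|\le\left(\sqrt{\Delta_n(z)}+\sqrt{\Delta_{n-1}(z)}\right)\sqrt{K_n(z)},\label{eq:k3}\\
|p_n(z)-r_nq_n(z)|\le\sqrt{\eps_n\Delta_n(z)K_n(z)}.\label{eq:k4}
\end{gather}
\end{lemma}

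The direct implications also extend to perturbations that remove mass.

\begin{proposition}\label{prop:signed}
Let $\nu$ be a finite measure with compact support such that $\nu\ge c\mu_1$ for some $c>0$ and $\int|p_n|^2\,d|\nu-\mu_1|\to0$. Then \textup{(b)--(h)} of Theorem~\ref{thm:main} hold with $\nu$ in place of $\mu_0$.
\end{proposition}

\section{Sharpness of the main results}\label{sec:sharp}

One would like the ratio of the polynomials to converge at every point of $\Omega$, or at least almost everywhere. This is false even for PS perturbations, and even if the support is prescribed. The ratio can fail to tend to $1$ at \emph{every} point of $\Omega$ in the convex hull.

\begin{theorem}\label{thm:poly}
Let $S\subset\C$ be a non-empty compact set without isolated points. There are a measure $\mu_1$ with support $S$ and a PS perturbation $\mu_0\le2\mu_1$ of it with the following property. For every $z\in\Co(S)\setminus S$, the ratio $p_n(\mu_1,z)/p_n(\mu_0,z)$ tends to zero along a subsequence.
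\end{theorem}

Next, the region in Theorem~\ref{thm:main}(d) cannot in general be enlarged by a single point.

\begin{proposition}\label{prop:disk}
The measure $\mu_1=A|_\D$ has a PS perturbation $\mu_0$ for which $\lambda_n(\mu_0,z)/\lambda_n(\mu_1,z)\to1$ if and only if $|z|>1$. The ratio is unbounded at every point of $\T$.
\end{proposition}

Finally, conditions (d)--(f) suggest that convergence of the Christoffel ratio at any one point of $\Omega$ should force convergence throughout $\Omega$. This fails already when $\mu_2$ is a point mass.

\begin{theorem}\label{thm:one}
There are a measure $\mu_1$ with compact and infinite support and a point $b\in\Omega$ such that, for $\mu_0=\mu_1+\delta_0$,
$$
\lim_{n\to\infty}\frac{\lambda_n(\mu_0,b)}{\lambda_n(\mu_1,b)}=1
\qquad\text{but}\qquad
\limsup_{n\to\infty}\frac{\gamma_n(\mu_1)}{\gamma_n(\mu_0)}>1 .
$$
\end{theorem}

\section{Proofs}\label{sec:proofs}

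We write $\langle\cdot,\cdot\rangle_j$ and $\|\cdot\|_j$ for the inner product and the norm of $L^2(\mu_j)$. Constants denoted by $C$ do not depend on $n$.

\subsection{Proof of Lemma~\ref{lem:key}}
For $f\in\PP_n$ let
$$
[f]_n^2:=\min_{Q\in\PP_n}\left(\|f-Q\|_1^2+\|Q\|_2^2\right).
$$
This is the parallel sum, in the sense of \cite{AD}, of the two quadratic forms on $\PP_n$. Define $T_n:\PP_n\to\PP_n$ by $\langle T_nf,P\rangle_0=\langle f,P\rangle_1$ for all $P\in\PP_n$. Then
$$
\|f-Q\|_1^2+\|Q\|_2^2=\|f\|_1^2-\|T_nf\|_0^2+\|Q-T_nf\|_0^2 .
$$
Hence $[\,\cdot\,]_n$ is the seminorm of the non-negative Hermitian form
$$
\mathcal B_n(f,g):=\langle f,g\rangle_1-\langle T_nf,T_ng\rangle_0=\langle f-T_nf,g\rangle_1 .
$$
By its definition as a minimum, it decreases with the degree:
\begin{equation}\label{eq:mono}
[f]_n\le[f]_j,\qquad f\in\PP_j,\quad j\le n.
\end{equation}

Let $k_n:=K_n(\mu_1,\cdot,z)$. The reproducing property gives $T_nk_n=K_n(\mu_0,\cdot,z)$. If $P\in\PP_n$ has the coefficient $a$ at the $n$-th power, then $\langle P,p_n\rangle_1=a/\gamma_n(\mu_1)$ and $\langle P,q_n\rangle_0=a/\gamma_n(\mu_0)$, so that $T_np_n=r_nq_n$. Therefore
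$$
[p_n]_n^2=\eps_n,\qquad[k_n]_n^2=\Delta_n(z)K_n(z),\qquad\mathcal B_n(p_n,k_n)=p_n(z)-r_nq_n(z).
$$
The first identity is \eqref{eq:k1}, and \eqref{eq:k4} is the Cauchy--Schwarz inequality for $\mathcal B_n$. The triangle inequality and \eqref{eq:mono}, applied to $k_n=\sum_{j\le n}\overline{p_j(z)}p_j$, give \eqref{eq:k2}. Applied to $\overline{p_n(z)}p_n=k_n-k_{n-1}$, they give \eqref{eq:k3}, because $K_{n-1}\le K_n$.
\qed

\medskip
If $\mu_2=t\delta_a$, we can minimize in \eqref{eq:k1} first with $y=Q(a)$ fixed. This gives $|p_n(a)-y|^2/K_n(a)+t|y|^2$, and so
\begin{equation}\label{eq:point}
\eps_n=\frac{t|p_n(a)|^2}{1+tK_n(a)} .
\end{equation}

\subsection{Proof of Theorem~\ref{thm:main}}
We need two lemmas about the single measure $\mu_1$. The first says that in $\Omega$ the sum $K_n(z)$ is dominated by its last terms.

\begin{lemma}\label{lem:growth}
For every compact $F\subset\Omega$ there is $\theta\in(0,1)$ such that
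$$
K_j(z)\le4\theta^{2(n-j)}K_n(z),\qquad z\in F\cap\C,\quad0\le j\le n .
$$
\end{lemma}

\begin{proof}
If $R\in\PP_d$ and $|R|\le1$ on $S_1$, multiplying the extremal polynomial in \eqref{eq:lambda} by $R$ shows that $K_{j+d}(z)\ge|R(z)|^2K_j(z)$. Each point of $\Omega$ has a neighbourhood in which $|R|>2$ for some polynomial $R$ bounded by $1$ on $S_1$. At finite points this follows from Runge's theorem, and at $\infty$ a linear $R$ will do. By compactness there is $d\ge1$ with $K_{j+d}\ge4K_j$ on $F\cap\C$ for all $j$. Take $\theta=2^{-1/d}$.
\end{proof}

The second lemma says that the very last term suffices, except near a bounded number of points. Its proof uses an identity of Saff \cite{Sa10} and a normal family considered in \cite{Si12}. The bound on the number of zeros is due to Widom \cite{Wi67}.

\begin{lemma}\label{lem:last}
For every compact $F\subset\Omega$ there are constants $C$ and $L\in\mathbb N$, and for each $n$ a list $Z_n$ of at most $L$ zeros of $p_n$, such that
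\begin{equation}\label{eq:last}
d_n(z)\sqrt{K_n(z)}\le C|p_n(z)|,\qquad z\in F\cap\C,
\end{equation}
where $d_n(z):=\prod_{\zeta\in Z_n}\min\{1,|z-\zeta|\}$.
\end{lemma}

\begin{proof}
Let $H_n(z):=\int|p_n(t)|^2(z-t)^{-1}d\mu_1(t)$. For $P\in\PP_n$ the expression $(P(z)p_n(t)-P(t)p_n(z))/(z-t)$ is a polynomial in $t$ of degree less than $n$, so it is orthogonal to $p_n$. Thus
\begin{equation}\label{eq:saff}
P(z)H_n(z)=p_n(z)\int\frac{P(t)\overline{p_n(t)}}{z-t}\,d\mu_1(t),\qquad z\in\C\setminus S_1,
\end{equation}
and the integral is at most $\|P\|_1/\dist(z,S_1)$ in modulus. Choose $R$ with $S_1\subset\{|z|\le R/4\}$. For $|z|\ge R$ we have $|zH_n(z)-1|\le1/3$, and \eqref{eq:saff} gives
\begin{equation}\label{eq:far}
\sqrt{K_n(z)}\le2|p_n(z)|,\qquad|z|\ge R .
\end{equation}

Cover $F\cap\{|z|\le R\}$ by finitely many disks $D(a,r)$ with $\overline D(a,3r)\subset\Omega$, and fix one of them. The functions $H_n$ form a normal family in the domain $\Omega\cap\C$. By the estimate for $|z|\ge R$, no limit function vanishes identically. Passing to convergent subsequences, we draw two conclusions. First, the number of zeros of $H_n$ in $\overline D(a,2r)$ is bounded. Second, there are $c>0$ and radii $s_n\in[r,2r]$ such that $|H_n|\ge c$ on $|z-a|=s_n$.

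By \eqref{eq:saff} with $P=1$, the quotient $H_n/p_n$ is analytic in $\Omega\cap\C$. So the monic polynomial $\Pi_n$ formed with the zeros of $p_n$ in $\overline D(a,2r)$ has bounded degree. For $P\in\PP_n$ the function $P\Pi_n/p_n$ is analytic in that disk, and by \eqref{eq:saff} its modulus is at most $C\|P\|_1$ on $|z-a|=s_n$. The same bound holds in $D(a,r)$ by the maximum principle. Taking the supremum over $P$, we get $|\Pi_n|\sqrt{K_n}\le C|p_n|$ in $D(a,r)$. It remains to let $Z_n$ consist of the zeros of $p_n$, with multiplicities, in the union of the disks $\overline D(a,2r)$.
\end{proof}

We turn to the theorem.

(a)$\Leftrightarrow$(b)$\Leftrightarrow$(c). The first equivalence is \eqref{eq:k1}. For the second, $\langle q_n,p_n\rangle_1=r_n$ and $\|q_n\|_1\le1$ give
$$
(1-r_n)^2\le\|q_n-p_n\|_1^2\le2(1-r_n).
$$

(b)$\Rightarrow$(d). Let $F\subset\Omega$ be compact. By \eqref{eq:k2}, the bound $|p_j|^2\le K_j$ and Lemma~\ref{lem:growth},
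\begin{equation}\label{eq:conv}
\max_{z\in F}\sqrt{\Delta_n(z)}\le2\sum_{j=0}^n\theta^{n-j}\sqrt{\eps_j}.
\end{equation}
(At $z=\infty$ this bound is trivial.) The right-hand side tends to zero if $\eps_n$ does.

Clearly (d) implies (e) and (f).

(e)$\Rightarrow$(b). We may suppose that the point $z$ is finite. By Fej\'er's theorem $d_n(z)$ is bounded away from zero, so \eqref{eq:k3} and \eqref{eq:last} give
\begin{equation}\label{eq:back}
\eps_n\le C\left(\Delta_n(z)+\Delta_{n-1}(z)\right).
\end{equation}

(f)$\Rightarrow$(b). Take a compact $F\subset\Omega$ containing infinitely many points of the given set. With $L$ from Lemma~\ref{lem:last}, choose $L+1$ distinct finite points among them, at mutual distances at least $2\eta>0$. For each $n$, one of these points is at distance at least $\eta$ from $Z_n$. At that point \eqref{eq:back} holds, with a constant independent of $n$. Hence $\eps_n\to0$.

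(b)$\Rightarrow$(g) and (h). We have $r_n|q_n-p_n|\le|p_n-r_nq_n|+\eps_n|p_n|$, and $r_n$ is bounded away from zero. So \eqref{eq:k4} and \eqref{eq:last} yield
\begin{equation}\label{eq:pq}
d_n(z)\,|q_n(z)-p_n(z)|\le e_n|p_n(z)|,\qquad z\in F\cap\C,
\end{equation}
where
\begin{equation}\label{eq:en}
e_n:=C\Big(\eps_n+\max_F\sqrt{\eps_n\Delta_n}\Big)\to0 .
\end{equation}
If $F\cap Z(\mu_1)=\emptyset$, then $d_n$ is bounded away from zero on $F$ for large $n$. Since $q_n/p_n$ equals $r_n$ at $\infty$, (g) follows.

Now let $F\subset\Omega\cap\C$. By \eqref{eq:last}, $d_n$ vanishes at the zeros of $p_n$ in $F$. Together with \eqref{eq:pq} this shows that
$$
X_n:=\{z\in F:|q_n-p_n|\ge\eta|p_n|\}\subset\{z\in F:d_n(z)\le e_n/\eta\}.
$$
Thus $\prod_{\zeta\in Z_n}|z-\zeta|\le Ce_n/\eta$ on $X_n$. For a monic polynomial $P$ of degree $k\ge1$, the set $\{|P|\le t\}$ has capacity $t^{1/k}$ \cite[Theorem~5.2.5]{Ra}. Hence $\capy(X_n)\le(Ce_n/\eta)^{1/L}$ for large $n$, which is (h). Note also that, for large $n$, $X_n$ is covered by at most $L$ closed disks of radius $(e_n/\eta)^{1/L}$.

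(g) or (h) $\Rightarrow$ (b). Since $\|q_n\|_1\le1$, \eqref{eq:far} gives $|q_n/p_n|\le2$ for $R\le|z|\le\infty$. Under either hypothesis, every limit function of this normal family is identically $1$. Evaluating at $\infty$, we get $r_n\to1$.

Suppose now that (a)--(h) hold. If a closed disk $D\subset\Omega$ had $\mu_0(D)>0$, then (d) and Lemma~\ref{lem:growth} would make $\int_DK_n(\mu_0,z,z)\,d\mu_0$ grow exponentially. But this integral is at most $n+1$. So $S_0\cap\Omega=\emptyset$. Next take $F=\overline D(a,2r)\subset\Omega$ and $\eta=1$. For large $n$, some circle $|z-a|=s$ with $r\le s\le2r$ misses $X_n$. By Rouch\'e's theorem $p_n$ and $q_n$ have equally many zeros inside it. As $r$ can be arbitrarily small, $Z(\mu_0)\cap\Omega=Z(\mu_1)\cap\Omega$.

For the last assertion, $\langle p_n,q_n\rangle_0=1/r_n$ gives
$$
\|p_n-q_n\|_0^2=\|p_n\|_2^2-2(1/r_n-1),\qquad0\le1/r_n-1\le\|p_n-q_n\|_0 .
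$$
So $\|p_n-q_n\|_0\to0$ if and only if $\|p_n\|_2\to0$.
\qed

\subsection{Proof of Theorem~\ref{thm:rate}}
Statement (i) says that $\eps_n=O(\omega_n)$, and (ii) and (iii) say the same of $\Delta_n$. For any $\theta\in(0,1)$, the hypothesis on $\omega_n$ gives $\omega_j\le C\theta^{-(n-j)}\omega_n$ for $j\le n$. Hence (i) implies (ii) by \eqref{eq:conv}. Clearly (ii) implies (iii), and (iii) implies (i) by \eqref{eq:back}. From (i) and (ii) we get $e_n=O(\omega_n)$ in \eqref{eq:en}, and so (iv). Evaluating (iv) at $\infty$ gives back (i).

Taking $Q=p_n$ in \eqref{eq:k1} shows that $\eps_n\le\|p_n\|_2^2$, which proves the stated sufficient condition. Under \eqref{eq:summable}, the right-hand side of \eqref{eq:conv} is the convolution of a summable sequence with a square summable one. It is therefore square summable, and the last assertion follows.
\qed

\subsection{Proof of Proposition~\ref{prop:signed}}
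Here $q_n$ stands for $p_n(\nu,\cdot)$. Let $\eta_n^2:=\int|p_n|^2d|\nu-\mu_1|$. Since $|\nu-\mu_1|\le(1+1/c)\nu$,
$$
\left|\int p_n\overline P\,d\nu\right|=\left|\int p_n\overline P\,d(\nu-\mu_1)\right|\le C\eta_n\|P\|_{L^2(\nu)},\qquad P\in\PP_{n-1}.
$$
So in $L^2(\nu)$ the projection of $p_n$ onto $\PP_{n-1}$ tends to zero, while $\|p_n\|_{L^2(\nu)}\to1$. The complementary component of $p_n$ is $(\gamma_n(\mu_1)/\gamma_n(\nu))q_n$. This proves (b), and also that $p_n-q_n\to0$ in $L^2(\nu)$. Hence $a_n:=\|p_n-q_n\|_1\to0$, which is (c).

Now $|p_j-q_j|\le a_j\sqrt{K_j}$ everywhere. By the triangle inequality and Lemma~\ref{lem:growth}, on a compact subset of $\Omega$,
$$
\left|\sqrt{K_n(\nu,z,z)/K_n(z)}-1\right|^2\le4\sum_{j=0}^n\theta^{2(n-j)}a_j^2\to0 .
$$
This gives (d)--(f). Lemma~\ref{lem:last} gives \eqref{eq:pq} with $e_n=Ca_n$, and (g) and (h) follow as before.
\qed

\subsection{Proof of Theorem~\ref{thm:poly}}
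We use the familiar device of discrete measures with rapidly decreasing weights; cf.\ \cite{StTo}. Let $c(\nu)$ be the barycentre of a measure $\nu$. Let $\Phi_n(\sigma)$ be the monic orthogonal polynomial of degree $n$ for $\sigma$. It is well defined, and continuous in the moments, when $\supp\sigma$ has at least $n$ points.

Suppose that $\alpha$ consists of $d\ge0$ atoms, which are the zeros of the monic polynomial $\Pi$ of degree $d$. Suppose that $\nu\ne0$ has finite support disjoint from these atoms. Then
\begin{equation}\label{eq:block}
\Phi_{d+1}(\alpha+t|\Pi|^{-2}\nu)\to(z-c(\nu))\Pi(z),\qquad t\to0+ .
\end{equation}
To see this, write the polynomial as $(z-c_t)\Pi+R_t$ with $\deg R_t<d$. Comparing its norm with that of $z\Pi$ gives $\|R_t\|^2_{L^2(\alpha)}=O(t)$, so $R_t\to0$. Orthogonality to $\Pi$ reads $\int(z-c_t+R_t/\Pi)\,d\nu=0$, so $c_t\to c(\nu)$.

For $l\ge1$ let $F_l:=\{z\in\Co(S):\dist(z,S)\ge1/l\}$. Each $a\in F_l$ equals $c(\nu)$ for some finitely supported $\nu$ on $S$. Obtain $\nu'$ from $\nu$ by multiplying the mass of one atom by $1+1/l$. Since $a\notin S$, we have $c(\nu')\ne a$, and therefore
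\begin{equation}\label{eq:bary}
l\,|z-c(\nu)|<|z-c(\nu')|,\qquad z\in D,
\end{equation}
for some closed disk $D$ centred at $a$. Keep finitely many quadruples $(l,D,\nu,\nu')$ whose disks cover $F_l$. Add to them the quadruples $(l,\emptyset,\delta_x,(1+1/l)\delta_x)$, with $x$ in a finite $1/l$-net of $S$. Doing this for $l=1,2,\dots$ produces a sequence $(l_k,D_k,\nu_k,\nu_k')$ with $l_k\to\infty$. As $S$ has no isolated points, we can move the common atoms of $\nu_k$ and $\nu'_k$ within $S$, by less than $1/l_k$, so that \eqref{eq:bary} persists and the supports for different $k$ are disjoint.

Let $\Pi_k$ be the monic polynomial with simple zeros at the atoms of $\nu_1,\dots,\nu_{k-1}$, let $n_k:=\deg\Pi_k+1$, and put
$$
\mu_1:=\sum_kt_k|\Pi_k|^{-2}\nu_k,\qquad\mu_0:=\sum_kt_k|\Pi_k|^{-2}\nu'_k .
$$
Denote the $k$-th partial sums by $\mu_1^{(k)}$ and $\mu_0^{(k)}$. We choose $t_k>0$ and $\eta_k>0$ successively, so that the $k$-th terms have mass at most $2^{-k}$ and
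$$
l_i\,|\Phi_{n_i}(\mu_1^{(k)})|+\eta_i<|\Phi_{n_i}(\mu_0^{(k)})|\quad\text{on }D_i,\qquad i\le k .
$$
Any sufficiently small $t_k$ works: for $i<k$ by continuity, and for $i=k$ by \eqref{eq:block} and \eqref{eq:bary}. In the limit, $\Phi_{n_i}(\mu_0)\ne0$ and $|\Phi_{n_i}(\mu_1)/\Phi_{n_i}(\mu_0)|\le1/l_i$ on $D_i$.

By construction $\supp\mu_1=S$ and $\mu_1\le\mu_0\le2\mu_1$. At each atom $x$ we have $K_n(x)\le1/\mu_1(\{x\})$, so $p_n(x)\to0$. Hence $\limsup_n\|p_n\|_2^2\le\sup_{i>k}1/l_i$ for every $k$, and the perturbation is PS. In particular $r_n\to1$. Every point of $\Co(S)\setminus S$ lies in infinitely many $D_i$, so the theorem follows.
\qed

\subsection{Proof of Proposition~\ref{prop:disk}}
Let $\varphi_k:=\sum_{j\le k}1/j$, and define $\mu_2$ by
$$
\int f\,d\mu_2:=\sum_{k=1}^\infty\sqrt k\,2^{-k}\int_{|\varphi-\varphi_k|\le2/k}f\big((1-2^{-k})e^{i\varphi}\big)\,d\varphi .
$$
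Since $p_n=\sqrt{(n+1)/\pi}\,z^n$,
$$
\|p_n\|_2^2=\frac4\pi\sum_{k=1}^\infty\frac{a_{n,k}}{\sqrt k},\qquad a_{n,k}:=(n+1)2^{-k}(1-2^{-k})^{2n}.
$$
The sums $\sum_ka_{n,k}$ are bounded, and $a_{n,k}\to0$ for fixed $k$. So the perturbation is PS, and Theorem~\ref{thm:main} covers $|z|>1$.

Fix $z\in\overline\D$, and let $P_n$ be extremal for $\lambda_n(\mu_0,z)$. Suppose that $|z|<1$ and that the ratio tends to $1$. Then $\|P_n\|_1$ is bounded and $\|P_n\|_2^2\le\lambda_n(\mu_0,z)-\lambda_n(\mu_1,z)\to0$. A subsequence converges locally uniformly in $\D$. Its limit vanishes on an arc and equals $1$ at $z$, which is impossible.

Let $|z|=1$. For infinitely many $k$ we have $z=e^{i\varphi}$ with $|\varphi-\varphi_k|\le1/k$. Take $n=2^k$ with such $k$, and suppose that the ratio is bounded, so that $\|P_n\|_0^2\le C/n^2$. Since $K_n=O(n^2)$ on $\overline\D$, the $P_n$ are uniformly bounded there. Hence the entire functions $f_n(s):=P_n(z(1-1/n)e^{is/n})$ satisfy $|f_n(s)|\le Ce^{|s|}$. The $k$-th term of $\mu_2$ gives $\int_{-1}^1|f_n|^2ds\le C/\sqrt k$. By normality, $f_n\to0$ locally uniformly in $\C$. But $f_n=1$ at the point $in\log(1-1/n)$, which tends to $-i$. This is a contradiction.
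\qed

\subsection{Proof of Theorem~\ref{thm:one}}
For a measure $\sigma$ with infinite support put
$$
u_n(\sigma,z):=|p_n(\sigma,z)|^2\lambda_n(\sigma,z)\in[0,1],\qquad v_n(\sigma):=u_n(\sigma,0)\,u_n(\sigma,b).
$$
We shall construct $\mu_1$, with $b\in\Omega$, such that
\begin{equation}\label{eq:goal}
v_n(\mu_1)\to0\qquad\text{and}\qquad\limsup_{n\to\infty}u_n(\mu_1,0)>0 .
\end{equation}
This suffices. Indeed, by \eqref{eq:point}, $c\,u_n(\mu_1,0)\le\eps_n\le u_n(\mu_1,0)$ with $c>0$. So $\eps_n\not\to0$, whereas \eqref{eq:k2} and Lemma~\ref{lem:growth} give
$$
\sqrt{\Delta_n(b)}\le2\sum_{j=0}^n\theta^{n-j}\sqrt{v_j(\mu_1)}\to0 .
$$

Write $\ell_n(\sigma):=\lambda_n(\sigma,0)$ and $\ell_\infty(\sigma):=\lim_n\ell_n(\sigma)$. Then $u_n(\sigma,0)=1-\ell_n(\sigma)/\ell_{n-1}(\sigma)$, and so
\begin{equation}\label{eq:v}
v_n(\sigma)\le1-\ell_{n_1}(\sigma)/\ell_{n_0}(\sigma),\qquad n_0<n\le n_1\le\infty .
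\end{equation}
In particular, the sequence $v(\sigma):=(v_n(\sigma))$ tends to zero if $\ell_\infty(\sigma)>0$. For fixed $n$, the quantities $\ell_n$, $u_n$ and $v_n$ are continuous in the moments of $\sigma$. We also need the following consequence of Runge's theorem. If $\beta$ is supported in a closed Jordan region containing $0$, and $\alpha$ consists of finitely many atoms outside that region, then
\begin{equation}\label{eq:runge}
\ell_\infty(\beta+\alpha)=\ell_\infty(\beta).
\end{equation}
Indeed, on the region the constant $1$ is a uniform limit of polynomials that vanish at the atoms.

The construction alternates two operations. The first (Lemma~\ref{lem:jump}) makes $\ell_n$ drop by a fixed factor at one degree $N$, for which $u_N(\cdot,b)$ is small. The second (Lemma~\ref{lem:reset}) restores the form of the measure, using only small drops of $\ell_n$. We begin with the geometry. Set
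$$
b:=1000,\qquad M:=b^4,\qquad h(z):=1-\frac bz,\qquad\psi(\zeta):=\frac{3b\zeta}{(1+3\zeta/4)^2}.
$$
The Koebe function $\psi$ maps $|\zeta|<4/3$ conformally onto $\C\setminus[b,\infty)$. All our measures will be supported in the closed Jordan region $E:=\psi(\{|\zeta|\le5/4\})$, which does not contain $b$. The curve $\Gamma:=\psi(\T)$ surrounds the disk $|z|\le b/2$. Put
$$
\Sigma:=\{|z|=2\}\cup\{|z|=4\}\cup\Gamma .
$$

\begin{lemma}\label{lem:rho}
There is a finite positive measure $\rho$ on $\Sigma$ such that
$$
\int\Lambda\overline h\,d(m+\rho)=M\int\Lambda\,dm
$$
for every Laurent polynomial $\Lambda$.
\end{lemma}

\begin{proof}
Let $a_0:=4/5-(1+b^2)/M$ and $a_1:=\frac23(1-1/M)$, so that $0<a_1<a_0$. Let $\kappa_0$ be the sum of $M^{-1}|h|^2m$ and the image under $\psi$ of $(a_0-a_1\re\zeta)\,dm(\zeta)$. This positive measure has mass $4/5$, and
$$
\int z\,d\kappa_0=-\frac bM-\frac{3b}2a_1=-b,\qquad\int z^jd\kappa_0=0\quad(j\ge2).
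$$
Its negative moments $c_j:=\int z^{-j}d\kappa_0$, $j\ge1$, satisfy $|c_j|\le2(2/b)^j$. Put
$$
x_j:=-\frac{2^jc_j}{1-4^{-j}},\qquad y_j:=-2^{-j}x_j .
$$
Then $2\sum|x_j|\le\frac{16}3\cdot\frac4{b-4}<\frac1{10}$. Obtain $\kappa$ by adding to $\kappa_0$ the positive measures on the circles $z=2e^{i\varphi}$ and $z=4e^{i\varphi}$ whose densities with respect to $d\varphi/2\pi$ are, respectively,
$$
\frac1{10}+2\re\sum_{j\ge1}x_je^{ij\varphi}\qquad\text{and}\qquad\frac1{10}+2\re\sum_{j\ge1}y_je^{ij\varphi}.
$$
Since $2^jx_j+4^jy_j=0$ and $2^{-j}x_j+4^{-j}y_j=-c_j$, this leaves the positive moments unchanged and cancels the negative ones. The mass becomes $1$. Thus $\int\Lambda\,d\kappa=\int\Lambda h\,dm$ for every Laurent polynomial $\Lambda$. By Runge's theorem, $1/h=z/(z-b)$ is a uniform limit of polynomials on $E$. Hence $\int(\Lambda/h)\,d\kappa=\int\Lambda\,dm$. Now take $\rho:=M|h|^{-2}\kappa|_\Sigma$, so that $m+\rho=M|h|^{-2}\kappa$.
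\end{proof}

Let $\mathcal A$ be the class of measures $cm+\alpha$, where $c>0$ and $\alpha$ consists of finitely many atoms in $E\setminus(\overline\D\cup\Sigma)$. Let $\mathcal A'$ consist of the sums of a measure in $\mathcal A$ and a finite positive measure on $\T\cup\Sigma$. Fix $g:=1/8$ and $s:=g/M$.

\begin{lemma}\label{lem:jump}
For each $\sigma\in\mathcal A$ there are $\sigma_N\in\mathcal A'$ such that, as $N\to\infty$,
$$
\sigma_N\to\sigma\ \text{ weak-star},\qquad\|v(\sigma_N)-v(\sigma)\|_\infty\to0,\qquad u_N(\sigma_N,0)\to gs .
$$
\end{lemma}

\begin{proof}
Scaling a measure does not change $u_n$, so we may take $\sigma=m+\alpha$. With $x$ running over the $d$ atoms of $\alpha$, put
\begin{gather*}
\Pi(z):=\prod_x(z-x),\qquad\Pi^*(z):=\prod_x(1-\overline xz),\qquad B:=\Pi/\Pi^*,\\
\Theta:=z^NB,\qquad G:=1-sh\Theta,\qquad w:=1+2g\re(\Theta/G).
\end{gather*}
On $\T$ we have $|\Theta|=1$ and $|sh|<1/2$, so $1/2\le w\le3/2$. On $\Sigma$ we have $|\Theta|\ge c|z|^N$ with $c>0$. Define
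$$
\tau_N:=w\,m+|\Theta|^{-2}\rho,\qquad\sigma_N:=\tau_N+\alpha\in\mathcal A'.
$$
Below, $\|P\|$ is the norm in $L^2(\sigma_N)$. Up to constants independent of $N$, it dominates $\|P\|_{L^2(m)}$, $|P(0)|$ and each $|P(x)|$. All terms $o(\|P\|)$ are uniform over the polynomials $P$ considered.

\emph{Step 1: two estimates.} For a fixed bounded function $f$ on $\T$,
\begin{equation}\label{eq:fourier}
\int Pf\,\frac\Theta G\,dm=o(1)\|P\|_{L^2(m)} .
\end{equation}
Indeed, $f\Theta/G=\sum_{j\ge0}f(sh)^jB^{j+1}z^{N(j+1)}$. The projection of the $j$-th term onto the span of $\{z^k:k\le0\}$ tends to zero in $L^2(m)$, and its norm is at most $2^{-j}\|f\|_\infty$. Taking $P=1$ in \eqref{eq:fourier}, we see that $\sigma_N\to\sigma$ weak-star.

Next, apart from $0$ and $\infty$, the only possible poles of $P/\Theta$ are simple ones at the atoms. The residues are $P(x)x^{-N}/B'(x)=o(\|P\|)$. So there is a Laurent polynomial $\Lambda$ with
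\begin{equation}\label{eq:laurent}
P/\Theta=\Lambda+o(\|P\|)\quad\text{uniformly on }\T\cup\Sigma .
\end{equation}
If $\deg P<N$, then $\Lambda$ vanishes at $\infty$, and so $\int\Lambda\,dm=0$.

\emph{Step 2: two approximate reproducing formulas.} By the Cauchy--Schwarz inequality, $\int P|\Theta|^{-2}d\rho=o(\|P\|)$. On $\T$,
$$
w=1+g\,\frac\Theta G+\frac g\Theta+g\,\overline{z^NshB\,\Theta/G}.
$$
If $\deg P<N$, then $z^N\overline P$ agrees on $\T$ with a polynomial. So \eqref{eq:fourier} applies to the second and fourth terms, and \eqref{eq:laurent} to the third. We get
\begin{equation}\label{eq:rep1}
\int P\,d\tau_N=P(0)+o(\|P\|),\qquad P\in\PP_{N-1}.
\end{equation}
On $\T$ we also have $\overline h=1-bz$ and
$$
\overline Gw=1-gs\overline h+\frac{g-s\overline h}\Theta+g(1-s^2|h|^2)\frac\Theta G ,
$$
while $\overline G|\Theta|^{-2}=|\Theta|^{-2}-s\overline h/\Theta$ on $\Sigma$. Hence, for $P$ of any degree,
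\begin{equation}\label{eq:rep2}
\begin{aligned}
\int P\overline G\,d\tau_N&=(1-gs)P(0)+g\int\Lambda\,dm-s\int\Lambda\overline h\,d(m+\rho)+o(\|P\|)\\
&=(1-gs)P(0)+o(\|P\|),
\end{aligned}
\end{equation}
by Lemma~\ref{lem:rho} and $g=sM$.

\emph{Step 3: the kernels.} We replace $1$ and $G$ by polynomials that vanish at the atoms. Let $U_N\in\PP_{N-1}$ be $\Pi$ times the Taylor polynomial of $1/\Pi$ at $0$ of degree $N-1-d$. Let $W_N$ be the polynomial part of the expansion of $z^Nh/\Pi^*$ at $\infty$, and put $V_N:=U_N-s\Pi W_N\in\PP_N$. The function $1/\Pi$ is analytic for $|z|\le1$, and $h/\Pi^*$ is analytic for $1\le|z|\le\infty$. Hence $U_N-1$ and $V_N-G$ tend to zero uniformly on $\T$. By the maximum principle,
\begin{equation}\label{eq:UV}
|U_N(z)-1|+|V_N(z)-G(z)|=o(1)|z|^N\quad\text{uniformly for }|z|\ge1 .
\end{equation}
So both differences tend to zero in $L^2(\tau_N)$. Since $U_N$ and $V_N$ vanish at the atoms, \eqref{eq:rep1} and \eqref{eq:rep2} become
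\begin{equation}\label{eq:kernels}
\|K_{N-1}(\sigma_N,\cdot,0)-U_N\|\to0,\qquad\sup_{n\ge N}\left\|K_n(\sigma_N,\cdot,0)-\frac{V_N}{1-gs}\right\|\to0 .
\end{equation}
We have $U_N(0)\to1$ and $V_N(0)=\int G\,dm+o(1)\to1$. Therefore
\begin{equation}\label{eq:ells}
\ell_{N-1}(\sigma_N)\to1,\qquad\ell_N(\sigma_N)\to1-gs,\qquad\ell_\infty(\sigma_N)\to1-gs .
\end{equation}
It follows that $u_N(\sigma_N,0)\to gs$, and that $|p_N(\sigma_N,0)|$ has a positive limit.

\emph{Step 4: the point $b$.} Subtracting the two kernels of degrees $N$ and $N-1$ in \eqref{eq:kernels}, we obtain
$$
\overline{p_N(\sigma_N,0)}\,p_N(\sigma_N,b)=\frac{V_N(b)}{1-gs}-U_N(b)+o\big(K_N(\sigma_N,b,b)^{1/2}\big).
$$
Since $h(b)=0$, we have $G(b)=1$, and \eqref{eq:UV} shows that $U_N(b)$ and $V_N(b)$ are $o(b^N)$. On the other hand $\|z^{N-d}\Pi\|$ is bounded and $\Pi(b)\ne0$, so $b^{2N}=O(K_N(\sigma_N,b,b))$. Hence $u_N(\sigma_N,b)\to0$, and so $v_N(\sigma_N)\to0$.

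Fix $n_0$. By \eqref{eq:v} and \eqref{eq:ells}, used for $n_0<n<N$ and for $n>N$, we now have
$$
\limsup_{N\to\infty}\ \sup_{n>n_0}v_n(\sigma_N)\le1-1/\ell_{n_0}(\sigma).
$$
By \eqref{eq:runge}, $\ell_\infty(\sigma)=1$. So the right-hand side also bounds $v_n(\sigma)$ for $n>n_0$, and it tends to zero as $n_0\to\infty$. For $n\le n_0$ we have $v_n(\sigma_N)\to v_n(\sigma)$ by continuity. The lemma follows.
\end{proof}

\begin{lemma}\label{lem:reset}
Let $\sigma\in\mathcal A'$ and $0<\eta<1$. Every weak-star open neighbourhood $\mathcal U$ of $\sigma$ contains a measure $\sigma'\in\mathcal A$ with $\|v(\sigma')-v(\sigma)\|_\infty<2\eta$.
\end{lemma}

\begin{proof}
Write $\sigma=cm+\alpha+\tau$, with $cm+\alpha\in\mathcal A$ and $\tau$ carried by $\T\cup\Sigma$. Call $\sigma'$ \emph{admissible} if $\sigma'\in\mathcal U$, $\sigma'\ge cm$ and $\|v(\sigma')-v(\sigma)\|_\infty<2\eta$.

Suppose that $\sigma'$ is admissible, that $cm\le\sigma'_k\to\sigma'$ weak-star, and that $\ell_\infty(\sigma_k')\ge(1-\eta)\ell_\infty(\sigma')$. We claim that $\sigma'_k$ is admissible for large $k$. Choose $n_0$ such that $v_n(\sigma)<\eta$ for $n>n_0$ and
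$$
1-(1-\eta)\ell_\infty(\sigma')/\ell_{n_0}(\sigma')<3\eta/2 .
$$
For large $k$, \eqref{eq:v} gives $v_n(\sigma'_k)<3\eta/2$ for all $n>n_0$. For $n\le n_0$ we have $v_n(\sigma_k')\to v_n(\sigma')$. This proves the claim.

Starting from $\sigma$, we now replace $\tau$ by atoms on the curves $\Gamma$, $|z|=4$, $|z|=2$ and $\T$, in this order. When we reach a curve $J$, the current admissible measure has the form $\beta+\tau|_J+\alpha'$. Here $\beta\ge cm$ is supported in the closed region bounded by $J$, and $\alpha'$ consists of finitely many atoms outside it. The function
$$
\phi(t):=\ell_\infty(\beta+t\tau|_J)\ge c,\qquad t\ge0,
$$
is an infimum of non-decreasing affine functions. So it is concave, non-decreasing and upper semicontinuous, and hence continuous on $[0,\infty)$. Choose $1=t_0>t_1>\dots>t_r=0$ with $\phi(t_{i+1})\ge(1-\eta)\phi(t_i)$.

At the $i$-th step, remove $(t_i-t_{i+1})\tau|_J$ and add a weak-star approximation of it by finitely many atoms in $E\setminus\Sigma$ lying strictly outside $J$. By \eqref{eq:runge}, $\ell_\infty$ changes from $\phi(t_i)$ to $\phi(t_{i+1})$, whichever atoms are chosen. By the claim, a sufficiently good approximation keeps the measure admissible. After finitely many steps all of $\tau$ has been replaced, and the measure belongs to $\mathcal A$.
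\end{proof}

To finish, let $\sigma^{(0)}:=m$, and let $\mathcal U_0$ be the set of positive measures on $E$ of mass less than $2$. Apply Lemmas~\ref{lem:jump} and~\ref{lem:reset} alternately. We obtain measures $\sigma^{(k)}\in\mathcal A$, integers $N_1<N_2<\cdots$, and weak-star open neighbourhoods $\mathcal U_k\subset\mathcal U_{k-1}$ of $\sigma^{(k)}$, such that:
\begin{itemize}
\item $\|v(\sigma^{(k)})-v(\sigma^{(k-1)})\|_\infty<2^{-k}$;
\item on the closure of $\mathcal U_k$, the Gram determinant of $1,z,\dots,z^{N_k}$ is positive and $u_{N_k}(\cdot,0)\ge gs/2$.
\end{itemize}
Let $\mu_1$ be the weak-star limit of a subsequence of $\sigma^{(k)}$. It lies in the closure of every $\mathcal U_k$. So it has infinite support, and $u_{N_k}(\mu_1,0)\ge gs/2$ for all $k$. The sequences $v(\sigma^{(k)})$ converge uniformly, by continuity their limit is $v(\mu_1)$, and each of them tends to zero. Hence $v_n(\mu_1)\to0$. Finally $S_1\subset E$, so $b\in\Omega$. This proves \eqref{eq:goal}.
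\qed

\end{document}
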